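\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\one}{\mathbf{1}}

\title{The wave speed of an FKPP equation with jumps\\ via a logistic lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosati and T\'obi\'as showed that the Fisher--KPP equation with Poissonian
selection events, whose impacts are described by a finite measure $\mf{R}$,
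has the wave speed $\mf{s}$ determined by
\[
  \frac{\mf{s}^2}{2}=\int_{[0,1]}\frac{\log(1+y)}{y}\,\mf{R}(\ud y)\;.
\]
We give a short proof, which also yields almost sure and spatially uniform
convergence. For a fixed realisation of the noise we bound the solution from
both sides by explicit multiples of the heat flow, and we iterate the lower
bound a fixed number of times.
\end{abstract}

\section{Introduction}

The spread of an advantageous genetic type through a one-dimensional habitat
is traditionally modelled by the Fisher--KPP equation
\[
  \partial_t u_t=\frac12\Delta u_t+\mathbf{r}\,u_t(1-u_t)\;,
\]
whose fronts advance at speed $\sqrt{2\mathbf{r}}$. Rosati and T\'obi\'as
\cite{RT} studied a version in which selection also comes in sudden bursts.
Let $\mf{R}$ be a nonzero finite measure on $[0,1]$, let
$\mf{r}=\mf{R}(\{0\})$, and let $\mathcal{R}$ be a Poisson random measure on
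$[0,\infty)\times(0,1]$ of intensity $\ud t\otimes y^{-1}\mf{R}(\ud y)$. Their
equation is
\begin{equation}\label{eqn:fkpp}
  \ud u_t=\frac12\Delta u_t\,\ud t+\mf{r}\,u_t(1-u_t)\,\ud t
  +\int_{(0,1]}y\,u_{t-}(1-u_{t-})\,\mathcal{R}(\ud t,\ud y)\;.
\end{equation}
Note that the jump times may be dense. The main theorem of \cite{RT}
identifies the wave speed of \eqref{eqn:fkpp}, in the sense of convergence in
probability, as the number $\mf{s}>0$ with
\begin{equation}\label{eqn:speed}
  \frac{\mf{s}^2}{2}=\mf{r}+\int_{(0,1]}\frac{\log(1+y)}{y}\,\mf{R}(\ud y)\;.
\end{equation}
The aim of this note is an elementary proof of that theorem.

Our starting point is the effect of a single jump,
\[
  f_y(p)=p+y\,p(1-p)\;.
\]
This map multiplies the frequency $p$ by \emph{at most} $1+y$, and it
multiplies the odds $p/(1-p)$ by \emph{at least} $1+y$. Both an upper and a
lower bound should therefore be governed by
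\begin{equation}\label{eqn:A}
  A_t=\mf{r}t+\sum_{j\colon t_j\leqslant t}\log(1+y_j)\;,
\end{equation}
where $(t_j,y_j)$ are the atoms of $\mathcal{R}$. Indeed, writing $P_t$ for
the heat semigroup, we will show that
\begin{equation}\label{eqn:two-bounds}
  u_t\leqslant \e^{A_t}P_tu_0\;,\qquad\text{and}\qquad
  u_s\geqslant\theta g\ \Longrightarrow\
  u_t\geqslant\frac{P_{t-s}\,g}{1+(\theta^{-1}-1)\,\e^{-(A_t-A_s)}}
\end{equation}
for $s<t$, constants $\theta\in(0,1]$ and functions $0\leqslant g\leqslant1$.

Since $A_t/t\to\mf{s}^2/2$, the first bound shows that the speed is at most
$\mf{s}$. The second one says that if $u$ exceeds $\theta$ on a half-line,
then as soon as $\e^{A}$ has grown by a factor much larger than $1/\theta$, we
have essentially the heat flow lower bound that we would get from $u=1$ on
that half-line. Over a long time $T$ this lets us advance the half-line by
$\nu T$, for any $\nu<\mf{s}$. A fixed number of such steps gives the matching
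lower bound on the speed.

The argument treats all jumps together, however small they are. It uses no dual
process, martingale, eigenfunction or parabolic comparison theorem, and the
long-time behaviour of the noise enters only through the strong law of large
numbers. As in \cite{RT}, only the leading order of the front position is
addressed.

\subsection{Related literature}

The proof in \cite{RT} sets up a martingale problem conditional on the jumps
larger than some $\delta>0$, and derives from it a duality with a coordinated
branching Brownian motion. The rightmost particle of the dual is bounded from
above by large deviation estimates, and from below by a local survival
argument based on a Dirichlet eigenfunction and an $L^2$ martingale. Finally
$\delta$ is sent to zero. It is pointed out in \cite{RT} that, once duality is
available, one can instead appeal to the work of Mallein and Mi{\l}o\'s
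\cite{MM} on branching random walks in a time-random environment. A law of
large numbers for the maximum of such walks is also proved by Huang and Liu
\cite{HL}.

On the analytic side, the closest results concern equations with reaction term
$a(t)u(1-u)$. For bounded $a$, Nadin and Rossi \cite{NR} bound the spreading
speed from above through the time average of $a$, and from below through its
least mean over long windows. Salako and Shen \cite{SS} obtain the exact almost
sure speed for stationary ergodic, locally H\"older $a$ with positive least
mean and finite greatest mean, using subadditivity and a zero-number argument.
These hypotheses exclude \eqref{eqn:fkpp}, where the coefficient is a measure
with atoms. Li, Wen and Huang \cite{LWH} use a Feynman--Kac formula and
subsolutions for a different jump equation, in which the noise is linear in
$u$ and has finite activity.

Several ideas below are classical. Bounding $u$ from above by the linearised
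equation is the usual KPP argument, see e.g.\ \cite{AW,NR}. In the absence of
jumps, the second bound in \eqref{eqn:two-bounds} expresses that, by concavity,
a logistic curve times a heat flow with values in $[0,1]$ is a subsolution.
Our inequality for the odds is a fractional linear bound on a generating
function, of the kind used by Agresti \cite{Ag74,Ag75} for branching
processes, including those in varying environments. Iterating a translated
lower bound over time blocks is in the spirit of Weinberger \cite{We}. What we
add is a direct derivation of \eqref{eqn:two-bounds} for equation
\eqref{eqn:fkpp}, and the observation that it determines the speed in a few
lines.

\subsection{Structure of the paper}

Section~\ref{sec:setting} describes the model, states the theorem and deduces
it from \eqref{eqn:two-bounds}. Section~\ref{sec:existence} contains a short
construction of the solution, followed by an inequality for a single time
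step. The two bounds in \eqref{eqn:two-bounds} are proved in
Section~\ref{sec:wavespeed}.

\subsection{Notations}

Let $\mathcal{N}$ be a standard Gaussian variable. For bounded measurable $g$
we set $P_tg(x)=\mathbf{E}\,g(x+\sqrt t\,\mathcal{N})$, and we write
$\Phi(x)=\mathbf{P}(\mathcal{N}\geqslant x)$. Thus $\Phi$ is decreasing, and
\begin{equation}\label{eqn:gauss}
  P_t\one_{(-\infty,c]}(x)=\Phi\Big(\frac{x-c}{\sqrt t}\Big)\;,\qquad
  \log\Phi(x)\sim-\frac{x^2}{2}\quad\text{as }x\to\infty\;.
\end{equation}
We put $F(p)=p(1-p)$, so that $f_y(p)=p+yF(p)$, and $p^+=\max\{p,0\}$.
Inequalities between functions are meant at every point of $\R$.

\section{Setting and main results}\label{sec:setting}

\subsection{The model}

We collect the continuous and the discontinuous parts of the selection in the
measure
\[
  L(\ud t)=\mf{r}\,\ud t+\sum_j y_j\,\delta_{t_j}(\ud t)\;.
\]
By Campbell's formula, $\mathbb{E}L([0,t])=t\,\mf{R}([0,1])<\infty$ and
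$\mathbb{E}A_1=\mf{s}^2/2$. The times $t_j$ are almost surely positive and
distinct, and $A$ is nondecreasing with i.i.d.\ increments $A_{n+1}-A_n$.
Hence, by the strong law of large numbers, almost surely
\begin{equation}\label{eqn:good}
  L\text{ is locally finite},\qquad L(\{t_j\})=y_j\leqslant1\ \text{ for all }j,
  \qquad \lim_{t\to\infty}\frac{A_t}{t}=\frac{\mf{s}^2}{2}\;.
\end{equation}
\emph{From now on we fix a realisation of the noise with these properties.}

\begin{definition}\label{def:solution}
A \emph{solution} of \eqref{eqn:fkpp} is a measurable function
$u\colon[0,\infty)\times\R\to[0,1]$, with pointwise left limits in time, such
that for all $0\leqslant a<b$
\begin{equation}\label{eqn:mild}
  u_b=P_{b-a}u_a+\int_{(a,b]}P_{b-\rho}F(u_{\rho-})\,L(\ud\rho)\;.
\end{equation}
\end{definition}

By the semigroup property it is enough to require \eqref{eqn:mild} for $a=0$.
Dominated convergence gives the companion formula
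\begin{equation}\label{eqn:mild-left}
  u_{b-}=P_{b-a}u_a+\int_{(a,b)}P_{b-\rho}F(u_{\rho-})\,L(\ud\rho)\;.
\end{equation}

\begin{remark}\label{rem:weak}
In \cite{RT} a solution is a c\`adl\`ag path of $[0,1]$-valued H\"older
functions which satisfies \eqref{eqn:fkpp} in the sense of distributions. Such
a $u$ satisfies Definition~\ref{def:solution}, by Duhamel's principle. Indeed,
for $a=0$ both sides of \eqref{eqn:mild} solve the heat equation with source
$F(u_{t-})L(\ud t)$ and initial value $u_0$. Their difference solves the
homogeneous heat equation, starts from zero and is bounded on finite time
intervals, so it vanishes almost everywhere. It then vanishes everywhere, being
continuous in space and right-continuous in time.
\end{remark}

We consider measurable initial conditions such that, for some $K>0$,
\begin{equation}\label{eqn:front}
  \one_{(-\infty,-K]}\leqslant u_0\leqslant\one_{(-\infty,K]}\;.
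\end{equation}
The class $C^\alpha_{0,1}$ used in \cite{RT} consists of the $\alpha$-H\"older
functions with this property.

\begin{definition}[\cite{RT}]\label{def:speed}
Equation \eqref{eqn:fkpp} has \emph{wave speed} $\mf{s}$ if, whenever
$\alpha\in(0,1)$, $u_0\in C^\alpha_{0,1}$ and $x\in\R$, the variable
$u_t(x+\lambda t)$ converges in probability as $t\to\infty$, to $0$ if
$\lambda>\mf{s}$ and to $1$ if $\lambda<\mf{s}$.
\end{definition}

\subsection{Main results}

Every measurable $u_0\colon\R\to[0,1]$ gives rise to exactly one solution, see
Proposition~\ref{prop:existence}. Its long-time behaviour is as follows.

\begin{theorem}\label{thm:speed}
Let $\mf{R}$ be a nonzero finite measure on $[0,1]$, and define $\mf{s}>0$ by
\eqref{eqn:speed}. Almost surely, every solution of \eqref{eqn:fkpp} with
initial condition as in \eqref{eqn:front} satisfies
\[
  \lim_{t\to\infty}\ \sup_{x\geqslant\lambda t}u_t(x)=0
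  \quad\text{for all }\lambda>\mf{s}\;,\qquad
  \lim_{t\to\infty}\ \inf_{x\leqslant\lambda t}u_t(x)=1
  \quad\text{for all }\lambda<\mf{s}\;.
\]
In particular, $\mf{s}$ is the wave speed in the sense of
Definition~\ref{def:speed}.
\end{theorem}

In the degenerate case $\mf{R}=0$ we have $u_t=P_tu_0$, and the same limits
hold with $\mf{s}=0$ by \eqref{eqn:gauss}.

\begin{proof}
We use the two bounds \eqref{eqn:two-bounds}, which are
Propositions~\ref{prop:upper} and~\ref{prop:lower} below.

\emph{Step 1: Upper bound.} Let $\lambda>\mf{s}$. By
Proposition~\ref{prop:upper}, \eqref{eqn:gauss} and \eqref{eqn:good},
\[
  \sup_{x\geqslant\lambda t}u_t(x)
  \leqslant \e^{A_t}\,\Phi\Big(\frac{\lambda t-K}{\sqrt t}\Big)
  =\exp\Big\{\frac{\mf{s}^2-\lambda^2}{2}\,t+o(t)\Big\}\longrightarrow0\;.
\]

\emph{Step 2: Lower bound.} Let $\lambda<\mf{s}$. Fix
$\nu\in(\lambda^+,\mf{s})$ and an integer $N\geqslant2$ such that
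$\gamma:=(N-1)\nu-N\lambda>0$. We cut $[0,t]$ into $N$ blocks of length
$T=t/N$ and set
\[
  \theta=\frac12\,\Phi\big(\nu\sqrt T\big)\;,\qquad
  \varepsilon=\frac1\theta\,\max_{0\leqslant k<N}\e^{-(A_{(k+1)T}-A_{kT})}\;,
  \qquad x_k=-K+k\nu T\;.
\]
As $N$ is fixed, \eqref{eqn:good} shows that each of these $N$ increments of
$A$ equals $\mf{s}^2T/2+o(T)$. By \eqref{eqn:gauss}, therefore,
$\varepsilon=\exp\{(\nu^2-\mf{s}^2)T/2+o(T)\}\to0$ as $t\to\infty$. Take $t$
so large that $\varepsilon\leqslant1$.

Suppose that $0\leqslant k<N$ and $u_{kT}\geqslant\theta$ on $(-\infty,x_k]$,
which is true for $k=0$. Proposition~\ref{prop:lower} with
$g=\one_{(-\infty,x_k]}$ gives
\begin{equation}\label{eqn:block}
  u_{(k+1)T}(x)\geqslant\frac1{1+\varepsilon}\,
  \Phi\Big(\frac{x-x_k}{\sqrt T}\Big)\;,\qquad x\in\R\;.
\end{equation}
For $x\leqslant x_{k+1}$ the right-hand side is at least
$\frac12\Phi(\nu\sqrt T)=\theta$. By induction, \eqref{eqn:block} holds for all
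$k<N$. Since $\lambda t-x_{N-1}=K-\gamma T$, the case $k=N-1$ yields
\[
  \inf_{x\leqslant\lambda t}u_t(x)\geqslant\frac1{1+\varepsilon}\,
  \Phi\Big(\frac{K-\gamma T}{\sqrt T}\Big)\longrightarrow1\;.
\]

Finally, to obtain the limit of $u_t(x+\lambda t)$ for fixed $x$, apply what we
have proved with a speed strictly between $\lambda$ and $\mf{s}$.
\end{proof}

\section{Existence and a one-step inequality}\label{sec:existence}

\subsection{Existence and uniqueness}

Well-posedness in H\"older spaces is a separate result of \cite{RT}. The proof
of Theorem~\ref{thm:speed} applies to any solution and needs no regularity. For
completeness we construct the solution in our setting.

\begin{proposition}\label{prop:existence}
For every measurable $u_0\colon\R\to[0,1]$ there is exactly one solution in the
sense of Definition~\ref{def:solution}.
\end{proposition}

\begin{proof}
The function $G=F^+$ is $1$-Lipschitz on $\R$ and bounded by $1$. Hence the
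$n$-th increment of the Picard iteration for
\[
  w_t=P_tu_0+\int_{(0,t)}P_{t-\rho}G(w_\rho)\,L(\ud\rho)
\]
is bounded by
$L^{\otimes n}(\{0<\rho_1<\dots<\rho_n<t\})\leqslant L((0,t))^n/n!$, and so is
the difference of two solutions, for every $n$. So there is a unique solution
$w$. Set $u_t=w_t+L(\{t\})G(w_t)$. Then $u\geqslant w\geqslant0$ and
$u_{t-}=w_t$, and $u$ is the unique solution of \eqref{eqn:mild} with $G$ in
place of $F$. It remains to check that $u\leqslant1$.

Assume that $u_a\leqslant1$ and $L((a,b))\leqslant1$, and let $t\in(a,b]$. For
$\rho>a$ we have $w_\rho\geqslant P_{\rho-a}u_a$, hence
$G(w_\rho)\leqslant(1-w_\rho)^+\leqslant1-P_{\rho-a}u_a$. Formula
\eqref{eqn:mild-left}, with $G$ in place of $F$, gives
$w_t\leqslant P_{t-a}u_a+(1-P_{t-a}u_a)=1$, and then
$u_t\leqslant w_t+(1-w_t)=1$. Since $L$ is locally finite, finitely many
consecutive intervals $(a,b]$ of this kind reach any given time.
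\end{proof}

\subsection{The one-step inequality}

The next lemma bounds the evolution over $(a,b]$ from below by a single jump
followed by the heat flow. The impact of this jump is
\begin{equation}\label{eqn:ell}
  \ell(a,b)=\big(1-L((a,b))\big)^+\,L((a,b])\;.
\end{equation}
The first interval is open, so the first factor tends to $1$ as $a\uparrow b$,
even if $b$ is a jump time.

\begin{lemma}\label{lem:step}
Let $u$ be a solution and $0\leqslant a<b$. Then $\ell=\ell(a,b)\in[0,1]$ and
\[
  u_b\geqslant P_{b-a}\,f_\ell(u_a)\;.
\]
\end{lemma}

\begin{proof}
Put $\kappa=L((a,b))$ and $v_\rho=P_{\rho-a}u_a$. If $\kappa\geqslant1$, then
$\ell=0$ and the claim follows from $F\geqslant0$. Otherwise
$\ell\leqslant(1-\kappa)(\kappa+1)\leqslant1$, and for $\rho\in(a,b]$ formula
\eqref{eqn:mild-left} gives
\[
  u_{\rho-}\geqslant v_\rho\;,\qquad
  1-u_{\rho-}\geqslant(1-\kappa)(1-v_\rho)\;.
\]
The first inequality holds because $F\geqslant0$. For the second, note that by
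the first one
$P_{\rho-\sigma}F(u_{\sigma-})\leqslant P_{\rho-\sigma}(1-v_\sigma)=1-v_\rho$
for $\sigma\in(a,\rho)$. We multiply the two inequalities and apply Jensen's
inequality to the concave function $F$:
\[
  F(u_{\rho-})\geqslant(1-\kappa)F(v_\rho)
  \geqslant(1-\kappa)P_{\rho-a}F(u_a)\;.
\]
Inserting this into \eqref{eqn:mild} gives
$u_b\geqslant P_{b-a}u_a+\ell\,P_{b-a}F(u_a)$.
\end{proof}

\section{Wave speed: the two bounds}\label{sec:wavespeed}

Each of the bounds in \eqref{eqn:two-bounds} reduces to an estimate on one
monotone function of time.

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
If $u$ is a solution with $u_0$ as in \eqref{eqn:front}, then
$u_t\leqslant\e^{A_t}P_tu_0$ for all $t>0$.
\end{proposition}

\begin{proof}
Fix $t>0$ and $x\in\R$, and set $m(s)=P_{t-s}u_s(x)$ for $s\in[0,t]$. Then
$m(0)=P_tu_0(x)>0$ and $m(t)=u_t(x)$. By \eqref{eqn:mild} and
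\eqref{eqn:mild-left},
\[
  m(s)=m(0)+\int_{(0,s]}q\,\ud L\;,\quad\text{where}\quad
  0\leqslant q(\rho):=P_{t-\rho}F(u_{\rho-})(x)
  \leqslant P_{t-\rho}u_{\rho-}(x)=m(\rho-)\;.
\]
The chain rule for right-continuous functions of bounded variation now gives
\[
  \log\frac{m(t)}{m(0)}=\mf{r}\int_0^t\frac{q(\rho)}{m(\rho-)}\,\ud\rho
  +\sum_{j\colon t_j\leqslant t}\log\Big(1+y_j\frac{q(t_j)}{m(t_j-)}\Big)
  \leqslant A_t\;.\qedhere
\]
\end{proof}

\subsection{Lower bound}

For $\ell\in[0,1]$ the map $f_\ell$ is increasing and concave on $[0,1]$, with
$f_\ell(0)=0$. For $p,h\in[0,1]$ it satisfies
\begin{equation}\label{eqn:f}
  f_\ell(ph)\geqslant f_\ell(p)\,h\geqslant\frac{(1+\ell)\,p}{1+\ell p}\,h\;,
\end{equation}
by concavity and because
$(1+\ell p)f_\ell(p)=(1+\ell)p+\ell^2p^2(1-p)$.

\begin{proposition}\label{prop:lower}
Let $u$ be a solution, $0\leqslant s<t$ and $\theta\in(0,1]$, and let
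$g\colon\R\to[0,1]$ be measurable. If $u_s\geqslant\theta g$, then
\[
  u_t\geqslant\frac{P_{t-s}\,g}{1+(\theta^{-1}-1)\,\e^{-(A_t-A_s)}}\;.
\]
\end{proposition}

\begin{proof}
For $b\in[s,t]$ let $h_b=P_{b-s}\,g$, and let $z(b)$ be the smallest number
$z\geqslant0$ for which $u_b\geqslant h_b/(1+z)$. It exists and is at most
$\theta^{-1}-1$, because $u_b\geqslant P_{b-s}u_s\geqslant\theta h_b$. It
suffices to show that
\begin{equation}\label{eqn:aim}
  z(t)\leqslant z(s)\,\e^{-(A_t-A_s)}\;.
\end{equation}

Let $s\leqslant a<b\leqslant t$, $\ell=\ell(a,b)$ and $p=1/(1+z(a))$, so that
$u_a\geqslant p\,h_a$. Lemma~\ref{lem:step}, the monotonicity of $f_\ell$ and
\eqref{eqn:f} give
\[
  u_b\geqslant P_{b-a}f_\ell(p\,h_a)
  \geqslant\frac{(1+\ell)\,p}{1+\ell p}\,h_b
  =\frac{h_b}{1+z(a)/(1+\ell)}\;.
\]
Hence $z(b)\leqslant z(a)/(1+\ell)$, and in particular $z$ is nonincreasing.
If $z(t)=0$, then \eqref{eqn:aim} is trivial. Otherwise $\psi=-\log z$ is
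finite and nondecreasing on $[s,t]$, and
\[
  \psi(b)-\psi(a)\geqslant\log\big(1+\ell(a,b)\big)\;.
\]
Now let $a\uparrow b$. By \eqref{eqn:ell} we have $\ell(a,b)\to L(\{b\})$, as
well as $\ell(a,b)\geqslant(1-o(1))\,\mf{r}\,(b-a)$. Thus
$\psi(t_j)-\psi(t_j-)\geqslant\log(1+y_j)$ for every $t_j\in(s,t]$, and
$\psi'\geqslant\mf{r}$ wherever $\psi$ is differentiable. By Lebesgue's
theorem, a nondecreasing function is differentiable almost everywhere, and its
total increase is at least the integral of its derivative plus the sum of its
jumps. Therefore
\[
  \psi(t)-\psi(s)\geqslant\mf{r}(t-s)+\sum_{j\colon s<t_j\leqslant t}\log(1+y_j)
  =A_t-A_s\;,
\]
which is \eqref{eqn:aim}.
\end{proof}

\end{document}
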